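\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathcal R}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Alg}{{\rm Alg}}
\newcommand{\rank}{{\rm rank}}

\begin{document}
\title[Secant sheaves and Weil classes: a short proof]
{A short proof of Markman's theorem on secant sheaves and Weil classes for CM-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an abelian variety with real multiplication by the maximal totally real subfield of a CM-field $K$. Markman endowed $X\times\hat{X}$ with an action of $K$ of Weil type and attached to two secant sheaves on $X$ an object $E$ of $D^b(X\times\hat{X})$. He proved that the class $\kappa(E)=ch(E)\exp(-c_1(E)/\rank(E))$ stays of Hodge type along all polarized deformations of Weil type and that, under a genericity condition, its algebraicity on a deformation forces that of all the Weil classes.

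We give a short self-contained proof. The Leibniz rule, applied under the integral which computes $ch(E)$, yields two systems of linear equations. Solving them gives a closed formula for $ch(E)$, from which both assertions follow. No spin groups, Clifford algebras, invariant theory or period domains are needed.
\end{abstract}

\maketitle
\tableofcontents

%****************************************************************
\section{Introduction}

%****************************************************************
\subsection{A summary of the construction and of the proof}
\label{sec-summary}

Let $K$ be a CM-field of degree $e$, with maximal totally real subfield $F$ and complex conjugation $k\mapsto\bar{k}$. Write $\Sigma$ for the set of embeddings of $K$ in $\CC$. A {\em CM-type} is a subset $T\subset\Sigma$ which contains exactly one member of each pair $\{\sigma,\bar{\sigma}\}$.

Consider a complex abelian variety $A$ with an embedding $\eta:K\to\End_\QQ(A)$. Each eigenspace $H^1_\sigma(A)\subset H^1(A,\CC)$, $\sigma\in\Sigma$, has dimension $d:=\dim_KH^1(A,\QQ)$. The pair $(A,\eta)$ is of {\em Weil type} if all these eigenspaces have Hodge numbers $(d/2,d/2)$. The rational points of $\oplus_{\sigma}\wedge^dH^1_\sigma(A)$ are then Hodge classes. They form the space $HW(A,\eta)$ of {\em Weil classes} \cite{weil,deligne}.

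For $F=\QQ$, cases of the algebraicity of the Weil classes were settled in \cite{schoen,van-geemen,koike}. Markman proved it for all fourfolds and for sixfolds of split type by means of secant sheaves \cite{M1} (see also \cite{voisin}), and he extended the cohomological part of his method to all CM-fields in \cite{M2}. The recent proof of the Hodge conjecture for CM abelian varieties \cite{openai,milne} treats countably many isogeny classes, whereas this method aims at whole families. We recall the construction of \cite{M2}.

Let $X$ be an abelian $n$-fold with an embedding $F\to\End_\QQ(X)$. The integer $d:=\dim_FH^1(X,\QQ)=4n/e$ is even. The class $c_1(\P)$ of the Poincar\'e bundle identifies $H^1(\hat{X},\QQ)$ with the dual of $H^1(X,\QQ)$, on which $F$ acts by transposition. The space
\[
V:=H^1(X\times\hat{X},\QQ)=H^1(X,\QQ)\oplus H^1(X,\QQ)^*
\]
carries the symmetric pairing $(w+\theta,w'+\theta'):=\theta(w')+\theta'(w)$, which is the trace of a unique $F$-bilinear pairing. Given $v\in V_\CC$, let $D_v$ be the odd derivation of $\wedge^*V_\CC=H^*(X\times\hat{X},\CC)$ with $D_v(v')=(v,v')$ for $v'\in V_\CC$.

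Fix a maximal isotropic $K$-subspace $W\subset V\otimes_FK$ with $W\cap\bar{W}=0$. The bijection $W\to V$, $u\mapsto u+\bar{u}$, transports scalar multiplication to an action $\eta$ of $K$ on $V$. Let $V_\sigma\subset V_\CC$ be its eigenspaces. For a CM-type $T$ set $W_T:=\oplus_{\sigma\in T}V_\sigma$ and
\begin{equation}
\label{eq-ell-T}
\ell_T:=\{a\in H^{ev}(X,\CC) \ : \ w\wedge a+D_\theta a=0 \mbox{ for all } w+\theta\in W_T\}.
\end{equation}
As in \cite{M2}, we take $W$ to be even, that is, $\ell_T\neq 0$ for all $T$. The $\ell_T$ are the {\em pure spinors} of the $W_T$. They are linearly independent lines and their sum is the complexification of a subspace $B\subset H^{ev}(X,\QQ)$ (Corollary \ref{cor-B}). A coherent sheaf is {\em $B$-secant} if its Chern character lies in $B$.

Let $\Phi:D^b(X\times X)\to D^b(X\times\hat{X})$ be Orlov's equivalence (Section \ref{sec-equations}) and $\phi$ its action on cohomology. Let $\tau$ act on $H^{2j}(X)$ by $(-1)^j$ and set $\check{\phi}:=\phi\circ(id\otimes\tau)$. Given $B$-secant sheaves $F_1$ and $F_2$, set
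\[
E:=\Phi(F_1\boxtimes F_2^\vee), \qquad c:=ch(F_1)\otimes ch(F_2),
\]
so that $ch(E)=\check{\phi}(c)$. If $\alpha=\sum_j\alpha_j$ is a class with $\alpha_j$ of degree $2j$ and $\alpha_0\neq 0$, set $\kappa(\alpha):=\alpha\exp(-\alpha_1/\alpha_0)$. We write $\kappa(E)$ for $\kappa(ch(E))$. Decompose $c$ as $\sum c_{T,T'}$, with $c_{T,T'}\in\ell_T\otimes\ell_{T'}$, and set
\begin{equation}
\label{eq-gamma}
\gamma_\sigma:=\sum_{T\cap T'=\{\sigma\}}\check{\phi}(c_{T,T'})_{d/2} \ \in \ H^d(X\times\hat{X},\CC).
\end{equation}
The genericity criterion of \cite[Prop. 1.1.1]{M2} asks that $d>2$, that $\rank(E)\neq 0$, and that $\gamma_\sigma\neq 0$ for some $\sigma$.

It remains to specify the deformations. Let $t\in K$ be non-zero, with $\bar{t}=-t$. The form $(\eta(t)\bullet,\bullet)$ is alternating and corresponds to the class $\Xi_t\in\wedge^2V$ with $D_v\Xi_t=\eta(t)v$. Assume that $(X\times\hat{X},\eta)$ is of Weil type and is polarized by such a class $\Xi_t$. This holds when $W$ comes from a polarization of $X$ (Section \ref{sec-example-W}). As in \cite[Cor. 10.2.3]{M2}, an abelian variety of Weil type $(A',\eta')$ is {\em deformation equivalent} to $(X\times\hat{X},\eta)$ if it underlies a deformation of the polarized triple $(X\times\hat{X},\eta,\Xi_t)$.

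We reprove the main theorem of \cite{M2}, which is Theorem 1.1.2 there.

\begin{thm}[Markman; Corollary \ref{cor-main} below]
\label{thm-main}
Let $F_1$ and $F_2$ be $B$-secant sheaves with $\rank(E)\neq 0$, and let $(A',\eta')$ be deformation equivalent to $(X\times\hat{X},\eta)$.
\begin{enumerate}
\item The flat deformation of $\kappa(E)$ is of Hodge type on $A'$.
\item Suppose that $d>2$ and that $\gamma_\sigma\neq 0$ for some $\sigma\in\Sigma$. If the flat deformation of $\kappa(E)$, or merely its summand of degree $d$, is algebraic on $A'$, then all the classes in $HW(A',\eta')$ are algebraic.
\end{enumerate}
\end{thm}

The proof rests on one formula. Let $\omega_\sigma$ span $\wedge^dV_\sigma$ and let $\xi_\sigma\in V_{\bar{\sigma}}\wedge V_\sigma$ be the class of the duality between $V_{\bar{\sigma}}$ and $V_\sigma$. Set $\tilde{\phi}:=\exp(-c_1(\P)/2)\cup\check{\phi}$. We show that
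\begin{equation}
\label{eq-main}
\tilde{\phi}(\ell_T\otimes\ell_{T'}) \ = \ \CC\cdot\prod_{\sigma\in T\cap T'}\omega_\sigma\prod_{\sigma\in T'\setminus T}\exp(\xi_\sigma/2).
\end{equation}
Every factor on the right remains of Hodge type, which gives the first statement. The formula also shows that $\gamma_\sigma$ is the component of $\kappa(E)$ in $\wedge^dV_\sigma$. Such components of an algebraic class are algebraic, which gives the second.

To our knowledge the only earlier proof is that of \cite{M2}, outlined also in \cite{M3}. It compares spin groups over $F$ and over $\QQ$, determines the pointwise stabilizer of $B$ and its ring of invariants, and realizes the period domain as an adjoint orbit. It also uses the identification of $\phi$ in terms of Chevalley's isomorphism, and the resulting spin-equivariance, both proved in \cite{M1}, as well as Chevalley's results on products of pure spinors. Lemma \ref{lemma-equations} and Proposition \ref{prop-formula} below take the place of all these steps. We use no result of \cite{M1,M2,M3} and none from the theory of spinors. Mukai's inversion theorem and Grothendieck--Riemann--Roch enter only to write $\phi$ as an integral.

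We do not address whether $\kappa(E)$ does remain algebraic. That is the semiregularity step of Markman's method, part of which was streamlined by Perry \cite{perry}.

%****************************************************************
\subsection{Organization of the paper}

Section \ref{sec-notation} lists the notation. In Section \ref{sec-decomposition} we define the classes $\xi_\sigma$ and $\omega_\sigma$ and check that they remain of Hodge type. In Section \ref{sec-orlov} we prove Equation (\ref{eq-main}) and deduce Theorem \ref{thm-main}.

Section \ref{sec-examples} is not needed for the proof. There we verify the standing assumptions for the subspace $W$ associated to a polarization of $X$, and we compute the rank of $E$ and the classes $\gamma_\sigma$ explicitly.

\begin{rem}
Several ideas used below come from earlier work. The twist by $\exp(-c_1(\P)/2)$ is Markman's, and Lemma \ref{lemma-equations} was suggested by his equivariance statement \cite[Prop. 1.3.1]{M1}. The operators $D_v\pm\frac{1}{2}v\wedge$ in that lemma are, up to normalization, the classical expressions for left and right Clifford multiplication. A decomposable form times the exponential of a $2$-form is the normal form of a pure spinor (\cite[Ch. III]{chevalley}, \cite[Sec. 1]{ABM}). The cases $T'=T$ and $T'=\bar{T}$ of (\ref{eq-main}) are counterparts of the two familiar bispinors of an $SU(3)$-structure \cite{GMPT}. The lowest degree term of (\ref{eq-main}) was found in \cite[Lemma 10.1.4]{M2} using \cite[III.3.2, III.3.3]{chevalley}. Separating Weil classes by the action of $K^\times$ is a standard device \cite{weil,van-geemen}. Our contribution is to obtain the whole of (\ref{eq-main}) directly from the kernel of $\Phi$, and to observe that the theorem needs nothing more.
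\end{rem}

%****************************************************************
\section{Notation}
\label{sec-notation}

We often omit the sign $\wedge$ from products in exterior algebras.

\medskip
\begin{center}
\begin{tabular}{lll}
$V$, $V_\sigma$ & $H^1(X\times\hat{X},\QQ)$ and the eigenspaces of $\eta$ in $V_\CC$ & Sec. \ref{sec-summary}\\
$D_v$ & contraction with $(v,\bullet)$ & Sec. \ref{sec-summary}\\
$W_T$, $\ell_T$ & $\oplus_{\sigma\in T}V_\sigma$ and its pure spinor & (\ref{eq-ell-T})\\
$\check{\phi}$, $\tilde{\phi}$ & $\phi\circ(id\otimes\tau)$ and $\exp(-c_1(\P)/2)\cup\check{\phi}$ & (\ref{eq-integral})\\
$\gamma_\sigma$ & the classes in the genericity criterion & (\ref{eq-gamma})\\
$\xi_\sigma$, $\omega_\sigma$ & classes in $V_{\bar{\sigma}}\wedge V_\sigma$ and in $\wedge^dV_\sigma$ & Sec. \ref{sec-xi-omega}\\
$\Xi_t$ & the polarization & (\ref{eq-Xi})\\
$\R$ & the $\CC$-algebra generated by the $\xi_\sigma$ & Sec. \ref{sec-xi-omega}\\
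$\A$ & the $\CC$-algebra generated by the $\xi_\sigma$ and the $\omega_\sigma$ & Sec. \ref{sec-xi-omega}
\end{tabular}
\end{center}

%****************************************************************
\section{The decomposition of $H^*(X\times\hat{X},\CC)$ under $K$}
\label{sec-decomposition}

%****************************************************************
\subsection{The classes $\xi_\sigma$ and $\omega_\sigma$}
\label{sec-xi-omega}

Let $(\bullet,\bullet)_K$ be the $K$-bilinear pairing on $V\otimes_FK$. As $W$ and $\bar{W}$ are isotropic, we have $(u+\bar{u},u'+\bar{u}')=tr_{K/\QQ}(u,\bar{u}')_K$ for $u,u'\in W$. Hence
\[
(\eta(k)v,v')=(v,\eta(\bar{k})v'), \qquad k\in K,\ \ v,v'\in V.
\]
It follows that $V_\sigma$ is dual to $V_{\bar{\sigma}}$ and orthogonal to every $V_{\sigma'}$ with $\sigma'\neq\bar{\sigma}$. Choose bases $u_{\sigma,1},\dots,u_{\sigma,d}$ of the $V_\sigma$ with $(u_{\sigma,i},u_{\bar{\sigma},j})=\delta_{ij}$. In these variables
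\begin{equation}
\label{eq-partial}
D_{u_{\sigma,i}}=\partial/\partial u_{\bar{\sigma},i}.
\end{equation}
Let $\omega_\sigma$ be any non-zero multiple of $u_{\sigma,1}\cdots u_{\sigma,d}$ and set $\xi_\sigma:=\sum_iu_{\bar{\sigma},i}u_{\sigma,i}$. For $v\in V_{\sigma'}$ we have
\begin{equation}
\label{eq-D-xi}
D_v\xi_\sigma=
\begin{cases}
v & \mbox{if } \sigma'=\sigma,\\
-v & \mbox{if } \sigma'=\bar{\sigma},\\
0 & \mbox{otherwise.}
\end{cases}
\end{equation}
Comparing contractions we get, for any CM-type $T$,
\begin{equation}
\label{eq-Xi}
\Xi_t=\sum_{\sigma\in T}\sigma(t)\xi_\sigma.
\end{equation}
Let $\R\subset\wedge^*V_\CC$ be the subalgebra generated by the $\xi_\sigma$, and $\A$ the subalgebra generated by the $\xi_\sigma$ and the $\omega_\sigma$. Both are graded.

%****************************************************************
\subsection{Classes in $\A$ remain of Hodge type}

We have
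\[
\wedge^*V_\CC=\bigoplus_{\nu}\ \bigotimes_{\sigma\in\Sigma}\wedge^{\nu_\sigma}V_\sigma,
\]
where $\nu=(\nu_\sigma)_{\sigma\in\Sigma}$ runs over the multidegrees. By the {\em components} of a class we mean its components in this decomposition.

Let $A'$ be an abelian variety with an embedding $\eta':K\to\End_\QQ(A')$. A {\em marking} of $(A',\eta')$ is a $K$-linear identification $H^1(A',\QQ)=V$. It identifies $H^*(A',\CC)$ with $\wedge^*V_\CC$. Let $\Alg(A')$ be the complex span of the classes of algebraic cycles on $A'$.

\begin{lem}
\label{lemma-components}
For any marking, each of the spaces $H^{p,p}(A')$ and $\Alg(A')$ contains all the components of its elements.
\end{lem}

\begin{proof}
Every $\eta'(k)$, $k\in K^\times$, is a rational multiple of an isogeny, so both spaces are stable under $K^\times$. This group acts in multidegree $\nu$ by the character $\prod_\sigma\sigma(k)^{\nu_\sigma}$. The $\sigma(k)$ are linearly independent linear forms in the rational coordinates of $k$, so distinct monomials in them are distinct functions on $K^\times$. A stable subspace is therefore the sum of its intersections with the summands.
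\end{proof}

\begin{defi}
A marked pair $(A',\eta')$ is {\em admissible} if it is of Weil type and $\Xi_t$ has type $(1,1)$ on $A'$, for some non-zero $t\in K$ with $\bar{t}=-t$.
\end{defi}

A pair deformation equivalent to $(X\times\hat{X},\eta)$ is marked by parallel transport, and is then admissible. Under this marking the flat deformation of a class in $\wedge^*V$ is the class itself.

\begin{lem}
\label{lemma-A}
If $(A',\eta')$ is admissible, then $\A\subset\oplus_pH^{p,p}(A')$.
\end{lem}

\begin{proof}
The class $\omega_\sigma$ has type $(d/2,d/2)$, by the definition of Weil type. The class $\sigma(t)\xi_\sigma$ is a component of $\Xi_t$, by (\ref{eq-Xi}), so $\xi_\sigma$ has type $(1,1)$, by Lemma \ref{lemma-components}.
\end{proof}

%****************************************************************
\section{Orlov's equivalence and Weil classes}
\label{sec-orlov}

%****************************************************************
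\subsection{Linear equations for $\tilde{\phi}(a\otimes b)$}
\label{sec-equations}

Let $\mu$ be the automorphism $(p_1,p_2)\mapsto(p_1+p_2,p_2)$ of $X\times X$ and let $\Phi_\P:D^b(\hat{X})\to D^b(X)$ be the functor with kernel $\P$. Mukai's theorem states that $\Phi_\P$ is an equivalence, whose inverse has kernel $\P^{-1}[n]$ \cite[Th. 2.2]{mukai}. Orlov's equivalence \cite{orlov}, in the convention of \cite{M2}, is
\[
\Phi:=(id\times\Phi_\P^{-1})\circ\mu^*.
\]

Choose a basis $x_1,\dots,x_{2n}$ of $H^1(X,\CC)$ and let $z_1,\dots,z_{2n}$ be the dual basis of $H^1(\hat{X},\CC)$, so that $c_1(\P)=\sum x_iz_i$. The cohomology of $X\times X\times\hat{X}$ is the exterior algebra on the $x_i$, $y_i$, $z_i$, where $y_i$ is the copy of $x_i$ on the middle factor. Given $a\in H^*(X,\CC)$, write $a(y)$ and $a(x+y)$ for the results of substituting $y_i$, respectively $x_i+y_i$, for $x_i$. Thus $\mu^*(a\otimes b)=a(x+y)b(y)$.

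Let $\int$ denote integration over the middle factor. It extracts the coefficient of the central element $y_1\cdots y_{2n}$ and multiplies it by $\int_Xx_1\cdots x_{2n}$. Todd classes of abelian varieties are trivial, so Grothendieck--Riemann--Roch gives
\[
\phi(a\otimes b)=(-1)^n\int a(x+y)\,b(y)\exp\Bigl(-\sum y_iz_i\Bigr).
\]
The map $\phi$ is bijective, since $\mu^*$ is bijective and integration against $\exp(-\sum y_iz_i)$ sends each monomial in the $y_i$ to a non-zero multiple of the complementary monomial in the $z_i$. Hence $\tilde{\phi}$ is injective. For even classes $a$ and $b$ we get
\begin{equation}
\label{eq-integral}
\tilde{\phi}(a\otimes b)=(-1)^n\int G, \qquad G:=a(x+y)\,(\tau b)(y)\exp(-Q),
\end{equation}
where $Q:=\sum_i(y_i+\frac{1}{2}x_i)z_i$.

\begin{lem}
\label{lemma-equations}
Let $a\in\ell_T$ and $b\in\ell_{T'}$. The class $\psi:=\tilde{\phi}(a\otimes b)$ satisfies
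\[
D_v\psi=-\tfrac{1}{2}v\psi \ \mbox{ for } v\in W_T,
\qquad
D_v\psi=\tfrac{1}{2}v\psi \ \mbox{ for } v\in W_{T'}.
\]
\end{lem}

\begin{proof}
Write $v=w+\theta$, with $w=\sum w_ix_i$ and $\theta=\sum\theta_iz_i$, so that $D_vx_i=\theta_i$ and $D_vz_i=w_i$. Extend $D_v$ in two ways to an odd derivation of the exterior algebra on the $x_i$, $y_i$, $z_i$. The extension $D$ kills all the $y_i$, and the extension $D'$ kills all the $x_i+y_i$. Both send each $y_i$ to a scalar, so a term in which some $y_i$ has been differentiated has integral zero. Hence
\begin{equation}
\label{eq-commute}
\int DG=D_v\int G=\int D'G.
\end{equation}
We have $D(y_i+\frac{1}{2}x_i)=\frac{1}{2}\theta_i$ and $D'(y_i+\frac{1}{2}x_i)=-\frac{1}{2}\theta_i$, so
\begin{align*}
DQ&=\tfrac{1}{2}\theta-w(y)-\tfrac{1}{2}w=\tfrac{1}{2}v-w(x+y),\\
D'Q&=-\tfrac{1}{2}\theta-w(y)-\tfrac{1}{2}w=-\tfrac{1}{2}v-w(y).
\end{align*}
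The three factors of $G$ are even, so the Leibniz rule applies to their product without signs.

If $v\in W_T$, then $D_\theta a=-wa$, by (\ref{eq-ell-T}). So $D$ multiplies $a(x+y)$ by $-w(x+y)$ and kills $(\tau b)(y)$, and
\[
DG=\bigl(-w(x+y)-DQ\bigr)G=-\tfrac{1}{2}vG.
\]
If $v\in W_{T'}$, then $D_\theta b=-wb$. Thus $D_\theta(\tau b)=w\,\tau b$, as $\tau$ has opposite signs in consecutive even degrees. Since $D'y_i=-\theta_i$, the derivation $D'$ multiplies $(\tau b)(y)$ by $-w(y)$. It kills $a(x+y)$, and so
\[
D'G=\bigl(-w(y)-D'Q\bigr)G=\tfrac{1}{2}vG.
\]
Now integrate and use (\ref{eq-commute}).
\end{proof}

%****************************************************************
\subsection{The image of $\ell_T\otimes\ell_{T'}$}

\begin{prop}
\label{prop-formula}
Equation (\ref{eq-main}) holds for all CM-types $T$ and $T'$.
\end{prop}

\begin{proof}
Let $\psi$ be as in Lemma \ref{lemma-equations} and set
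\[
\xi:=\tfrac{1}{2}\sum_{\sigma\in T'\setminus T}\xi_\sigma, \qquad f:=\exp(-\xi)\psi.
\]
Let $v\in V_\sigma$, with $\sigma\in T\cup T'$. Conjugation interchanges $T\setminus T'$ and $T'\setminus T$, so Equation (\ref{eq-D-xi}) and Lemma \ref{lemma-equations} give
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
D_v\xi=\tfrac{1}{2}v, & D_v\psi=\tfrac{1}{2}v\psi, & \mbox{if } \sigma\in T'\setminus T,\\
D_v\xi=-\tfrac{1}{2}v,\quad & D_v\psi=-\tfrac{1}{2}v\psi, & \mbox{if } \sigma\in T\setminus T',\\
D_v\xi=0, & D_v\psi=0=v\psi,\quad & \mbox{if } \sigma\in T\cap T'.
\end{array}
\]
In the last row we used both equations of the lemma. In each case $D_v\psi=(D_v\xi)\psi$, that is, $D_vf=0$. By (\ref{eq-partial}), $f$ involves none of the variables $u_{\bar{\sigma},i}$ with $\sigma\in T\cup T'$. The remaining variables are the $u_{\sigma,i}$ with $\sigma\in T\cap T'$. Multiplication by any one of these kills $f$, by the last row, so each of them occurs in every monomial of $f$. Hence $f$ is a scalar multiple of $\prod_{\sigma\in T\cap T'}\omega_\sigma$. The scalar is non-zero if $a$ and $b$ are, since $\tilde{\phi}$ is injective.
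\end{proof}

The following corollary justifies the definitions of $B$ and $c_{T,T'}$ in Section \ref{sec-summary}. We let $\Aut(\CC)$ act on $\wedge^*V_\CC$ through the coefficients. An element $g$ maps $V_\sigma$ to $V_{g\circ\sigma}$.

\begin{cor}
\label{cor-B}
The $\ell_T$ are linearly independent lines, and their sum is defined over $\QQ$.
\end{cor}

\begin{proof}
They are lines, by (\ref{eq-main}) and the injectivity of $\tilde{\phi}$. Fix $T'$. Then $T\cap T'$ determines $T$, so the lowest degree terms $\prod_{\sigma\in T\cap T'}\omega_\sigma$ in (\ref{eq-main}) are linearly independent as $T$ varies. Hence so are the $\ell_T$. Their sum is defined over $\QQ$ because $\Aut(\CC)$ permutes them.
\end{proof}

%****************************************************************
\subsection{Weil classes as components of $\kappa$}

Let $c$ be any class in $B\otimes B$ with $r:=\check{\phi}(c)_0\neq 0$. Set $\kappa:=\kappa(\check{\phi}(c))$ and define $\gamma_\sigma$ by (\ref{eq-gamma}).

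\begin{prop}
\label{prop-kappa}
\begin{enumerate}
\item The class $\kappa$ belongs to $\A$.
\item If $d>2$, then $\kappa_{d/2}-\sum_{\sigma}\gamma_\sigma$ belongs to $\R$, and $\gamma_\sigma$ is the component of $\kappa_{d/2}$ in $\wedge^dV_\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Set $\psi:=\tilde{\phi}(c)$. The class $\kappa(\alpha)$ does not change when $\alpha$ is multiplied by the exponential of a class of degree $2$. Hence $\kappa=\psi\exp(-\psi_1/r)$. The graded algebra $\A$ contains $\psi$, by (\ref{eq-main}), and so it contains $\kappa$.

(2) We compute modulo classes of degree greater than $d$. By (\ref{eq-main}), the summand $\tilde{\phi}(c_{T,T'})$ of $\psi$ belongs to $\R$ if $T\cap T'=\emptyset$, and it is congruent to $0$ if $|T\cap T'|\geq 2$. If $T\cap T'=\{\sigma\}$, then it is congruent to an element of $\wedge^dV_\sigma$. That element is $\check{\phi}(c_{T,T'})_{d/2}$, since multiplication by $\exp(c_1(\P)/2)$ preserves the lowest degree term. Thus $\gamma_\sigma\in\wedge^dV_\sigma$ and
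\[
\psi\equiv\delta+\sum_\sigma\gamma_\sigma, \quad \mbox{for some } \delta\in\R.
\]
As $d>2$, we have $\psi_1=\delta_1$, and so $\kappa\equiv\delta\exp(-\delta_1/r)+\sum_\sigma\gamma_\sigma$. The first term lies in $\R$. It has no component in $\wedge^dV_\sigma$, since all multidegrees occurring in $\R$ satisfy $\nu_\sigma=\nu_{\bar{\sigma}}$.
\end{proof}

Theorem \ref{thm-main} follows from the next statement, with $c=ch(F_1)\otimes ch(F_2)$.

\begin{cor}
\label{cor-main}
Let $(A',\eta')$ be admissible.
\begin{enumerate}
\item The class $\kappa$ is of Hodge type on $A'$.
\item If $d>2$, some $\gamma_\sigma$ is non-zero, and $\kappa_{d/2}$ is algebraic on $A'$, then all the classes in $HW(A',\eta')$ are algebraic.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Combine Proposition \ref{prop-kappa}(1) with Lemma \ref{lemma-A}.

(2) The $\gamma_\sigma$ are components of $\kappa_{d/2}$, so they belong to $\Alg(A')$, by Lemma \ref{lemma-components}. As $\kappa_{d/2}$ is rational, $g(\gamma_\sigma)=\gamma_{g\circ\sigma}$ for all $g\in\Aut(\CC)$. This group acts transitively on $\Sigma$, so none of the $\gamma_\sigma$ vanishes. Hence $\Alg(A')$ contains $\oplus_\sigma\wedge^dV_\sigma$, and with it $HW(A',\eta')$. Finally, a rational class in the complex span of the cycle classes lies in their rational span.
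\end{proof}

%****************************************************************
\section{Examples}
\label{sec-examples}

%****************************************************************
\subsection{The subspace $W$ associated to a polarization of $X$}
\label{sec-example-W}

We turn to the construction of \cite[Sec. 11.1]{M2}. Write $K=F(s)$, with $s^2=-q$ and $q\in F$ totally positive. Denote by $\hat{\sigma}$ the restriction of $\sigma\in\Sigma$ to $F$, and by $H^1_{\hat{\sigma}}(X)$ and $H^1_{\hat{\sigma}}(\hat{X})$ the eigenspaces of $F$ in complex cohomology. Let $\Theta$ be a polarization of $X$ in $\wedge^2_FH^1(X,\QQ)$. This means that $\Theta=\sum_{\hat{\sigma}}\Theta_{\hat{\sigma}}$, with $\Theta_{\hat{\sigma}}\in\wedge^2H^1_{\hat{\sigma}}(X)$.

The map $\vartheta(z):=D_z\Theta$ is a skew $F$-linear isomorphism of Hodge structures from $H^1(\hat{X},\QQ)$ to $H^1(X,\QQ)$. So
\[
W:=\{z-s\vartheta(z) \ : \ z\in H^1(\hat{X},\QQ)\otimes_FK\}
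\]
is maximal isotropic and $W\cap\bar{W}=0$. The resulting action is given by $\eta(s)z=q\vartheta(z)$ and $\eta(s)\vartheta(z)=-z$. It preserves the Hodge structure of $V$, and
\begin{equation}
\label{eq-V-sigma}
V_\sigma=\{z-\sigma(s)\vartheta(z) \ : \ z\in H^1_{\hat{\sigma}}(\hat{X})\}.
\end{equation}

Choose the basis $x_i$ of Section \ref{sec-equations} so that $\Theta=\sum_jx_{2j-1}x_{2j}$ and each pair $x_{2j-1},x_{2j}$ lies in a single $H^1_{\hat{\sigma}}(X)$. Then $\vartheta(z_{2j-1})=x_{2j}$ and $\vartheta(z_{2j})=-x_{2j-1}$.

\begin{lem}
The class $a_T:=\exp\left(\sum_{\sigma\in T}\sigma(s)\Theta_{\hat{\sigma}}\right)$ belongs to $\ell_T$, so $W$ is even. The pair $(X\times\hat{X},\eta)$ is of Weil type and $\Xi_s$ is ample.
\end{lem}

\begin{proof}
For $\sigma\in T$ and $z\in H^1_{\hat{\sigma}}(\hat{X})$ we have $D_za_T=\sigma(s)\vartheta(z)a_T$. So $a_T\in\ell_T$, by (\ref{eq-V-sigma}). The same equation shows that $V_\sigma$ has the Hodge numbers of $H^1_{\hat{\sigma}}(\hat{X})$. These are $(d/2,d/2)$, because the latter space is defined over $\RR$. The formulas for $\eta(s)$ give
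\[
\Xi_s=\sum_{\hat{\sigma}}\hat{\sigma}(q)\Theta_{\hat{\sigma}}+\sum_jz_{2j-1}z_{2j}.
\]
The first sum is ample on $X$, as $q$ is totally positive. The second is the image of $\Theta$ under the isomorphism of Hodge structures $\vartheta^{-1}$, and so it is ample on $\hat{X}$.
\end{proof}

\begin{rem}
Suppose that $\End_\QQ(X)=F$, as is assumed in \cite[Sec. 11.1]{M2}. Then every member of a connected projective family deforming the pair $(X\times\hat{X},\eta)$ is admissible, whichever polarization $h$ the family carries. Indeed, let $h_0$ be the sum of the components of $h$ in the spaces $V_{\bar{\sigma}}\wedge V_\sigma$. It is rational, it is non-zero by the positivity of $h$, and it has type $(1,1)$ on every fiber by Lemma \ref{lemma-components}. The map $v\mapsto D_vh_0$ is a skew endomorphism of the Hodge structure $H^1(X\times\hat{X},\QQ)$, and it commutes with $\eta(K)$. Now $\eta(K)$ is its own centralizer in $\End_\QQ(X\times\hat{X})\cong M_2(F)$. So $h_0=\Xi_t$ for some non-zero $t$ with $\bar{t}=-t$.
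\end{rem}

%****************************************************************
\subsection{The genericity criterion in coordinates}

Keep the notation of Section \ref{sec-example-W}. Take for $\omega_\sigma$ the product, in increasing order of $i$, of the classes $z_i-\sigma(s)\vartheta(z_i)$ with $z_i\in H^1_{\hat{\sigma}}(\hat{X})$. Set
\[
N:=\int_X\frac{\Theta^n}{n!}, \qquad C_{T,T'}:=N\prod_{\sigma\in T'\setminus T}(2\sigma(s))^{d/2}.
\]

\begin{lem}
${\displaystyle \tilde{\phi}(a_T\otimes a_{T'})=C_{T,T'}\prod_{\sigma\in T\cap T'}\omega_\sigma\prod_{\sigma\in T'\setminus T}\exp(\xi_\sigma/2).}$
\end{lem}

\begin{proof}
By Proposition \ref{prop-formula}, only the constant is in question. We find it by setting all the $x_i$ to zero. Write $a_T=\exp(\sum_j\lambda_jx_{2j-1}x_{2j})$ and define $\lambda'_j$ likewise for $T'$. The right hand side of (\ref{eq-integral}) becomes
\[
(-1)^n\!\int\exp\Bigl(\sum_j(\lambda_j-\lambda'_j)y_{2j-1}y_{2j}-\sum_iy_iz_i\Bigr)
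=N\prod_{j=1}^n(\lambda'_j-\lambda_j+z_{2j-1}z_{2j}).
\]
Each $\sigma\in T'$ accounts for $d/2$ indices $j$. For these, $\lambda'_j-\lambda_j$ is $0$ if $\sigma\in T$, and $2\sigma(s)$ otherwise. The lowest degree term of the product is thus the value of $C_{T,T'}\prod_{\sigma\in T\cap T'}\omega_\sigma$ at $x=0$.
\end{proof}

Consequently, if $ch(F_1)=\sum_T\alpha_Ta_T$ and $ch(F_2)=\sum_T\beta_Ta_T$, then the quantities in the hypotheses of Theorem \ref{thm-main} are
\[
\rank(E)=\sum_{T\cap T'=\emptyset}C_{T,T'}\,\alpha_T\beta_{T'},
\qquad
\gamma_\sigma=\Bigl(\sum_{T\cap T'=\{\sigma\}}C_{T,T'}\,\alpha_T\beta_{T'}\Bigr)\omega_\sigma.
\]

%****************************************************************
\end{document}
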